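# Diffeological vector spaces are modules: a short proof of Wu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that diffeological vector spaces have enough projectives, that their Ext spaces fit into long exact sequences of smooth maps, and that Ext¹ classifies extensions. His proof repeats the arguments of module theory and checks smoothness in each. We replace these checks by one elementary fact: the smooth maps from tori into a diffeological vector space form a module over an explicit algebra, and for such modules the sheaf axiom is automatic. We also give a very short proof of Wu's analytic application, that the Borel sequence does not split.

## 1. The theorem

All vector spaces are real. A *diffeology* on a set $X$ is a family of maps, called *plots*, from open subsets of Euclidean spaces to $X$. It must contain the constants, be closed under smooth precomposition, and contain every map that is locally a plot. A map is *smooth* if it preserves plots. A smooth map is a *subduction* if every plot of its target lifts locally to a plot of its source.

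A *diffeological vector space* is a vector space with a diffeology such that $ap+q$ is a plot whenever $p,q$ are plots and $a$ is a smooth real function on their common domain. These spaces form a category $\mathbf{DVect}$, whose *morphisms* are the smooth linear maps. Subspaces, quotients, products and function spaces carry their usual diffeologies [IZ]. In particular we have the *exponential law*: a map $Y\to C^\infty(X,W)$ is smooth exactly when the associated map $Y\times X\to W$ is smooth. The space of morphisms is $L^\infty(V,W)\subset C^\infty(V,W)$.

A complex in $\mathbf{DVect}$ is *exact* if each differential is a subduction onto the kernel of the next. Thus $0\to A\to B\to C\to0$ is exact when $B\to C$ is a subduction and $A$ maps diffeomorphically onto its kernel. A space is *projective* if morphisms out of it lift along all linear subductions. A *projective resolution* is an exact complex $\cdots\to P_1\to P_0\to V\to0$ with all $P_n$ projective. Given one, put
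$$\operatorname{Ext}^n(V,W)=H^n\big(L^\infty(P_\bullet,W)\big),$$
with the subquotient diffeology.

The main result of [Wu] is the homological algebra announced in its title and abstract, and listed in items (7) and (9) of its introduction. We collect it in one statement. Numbers in [Wu] refer to the June 2014 version.

**Theorem (Wu).**

**(a)** *Every $V$ admits a linear subduction $P(V)\to V$, functorial in $V$, with $P(V)$ projective. Every $V$ has a projective resolution $P_\bullet$. If $Q_\bullet\to W\to0$ is exact, every morphism $V\to W$ lifts to a smooth chain map $P_\bullet\to Q_\bullet$, unique up to smooth chain homotopy.*

**(b)** *The diffeological vector space $\operatorname{Ext}^n(V,W)$ is independent of the resolution and functorial in both variables, and $\operatorname{Ext}^0\cong L^\infty$. A short exact sequence in either variable induces the usual long sequence. All its maps are smooth, and it is exact as a sequence of vector spaces.*

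**(c)** *$\operatorname{Ext}^1(V,W)$ is in bijection with the equivalence classes of exact sequences $0\to W\to A\to V\to0$. The smoothly split class corresponds to $0$.*

**(d)** *The following are equivalent: $V$ is projective; $\operatorname{Ext}^1(V,-)=0$; every linear subduction onto $V$ splits smoothly; $L^\infty(V,-)$ preserves short exact sequences in $\mathbf{DVect}$.*

**(e)** *Schanuel's lemma, the horseshoe lemma and the short five lemma hold in $\mathbf{DVect}$. So does the five lemma, in Wu's form recalled in §5.*

## 2. Previous work and what is new

Wu constructs free spaces and coproducts in $\mathbf{DVect}$, and uses a partition of unity to show that free spaces on manifolds are projective. He then follows the *proofs* in [We] and [Ro], supplying a smoothness argument at each stage. Christensen and Wu [CW] take these results as their foundation.

The only other route I know starts from Wu's Remark 3.18 that $\mathbf{DVect}$ is quasi-abelian, and applies the general theory of [Sc] or [Bü]. On that route one must still verify the axioms, construct the projectives, and treat the diffeology of Ext separately.

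The new ingredient here is Proposition 3. It identifies $\mathbf{DVect}$, with its exact sequences, with a class of modules that is closed under submodules and extensions and has enough projective modules. Its proof uses only a bump function and a finite partition of unity. After that, the *statements* of textbook module theory apply unchanged.

| Step in [Wu] | Replaced by |
|---|---|
| Free spaces, coproduct diffeologies and their mapping spaces (3.2, 3.5, 3.6) | Direct sums of modules |
| Separate smoothness arguments for the splitting, Schanuel, horseshoe and short five lemmas (3.16, 7.1, 7.2, 7.10) | The module statements |
| Reduction through retracts and products (6.14), and a plot chase for connecting maps (7.3) | The exponential law and naturality |
| Pushouts in $\mathbf{DVect}$ and a rerun of the classification of extensions (7.12) | Closure under extensions, proved in two sentences |
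| Two $D$-topologies and the Special Curve Lemma (4.3) | Boundedness of a continuous function on a square |

Lifting by a partition of unity is Wu's idea (his Corollary 6.4), and we reprove the case we need. The view of diffeological spaces as concrete sheaves comes from [BH], and sheaves of $C^\infty$-modules are used for homological algebra in [CG]. Representing a category by modules through small projective generators is a classical idea; see [Fr], and [Sc] for the quasi-abelian case. Those representation theorems assume the homological structure, whereas we build the representation directly and deduce that structure. We use no theorem from these works.

**The algebra we quote.** We use the following facts about modules over a unital real algebra. None involves smoothness, and Wu's proof also draws on this material.

* *Comparison* [We, 2.2.6]. A module map lifts from a projective resolution of its source to any resolution of its target, uniquely up to chain homotopy.
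* *Ext* [We, Ch. 2]. Ext is computed from any projective resolution of the first variable. It has long exact sequences in both variables, natural in the short exact sequence and in the other variable.
* *Extensions* [Ro, 7.30]. Ext¹ classifies extensions, with $0$ corresponding to the split class.
* *Schanuel* [Ro, 3.12]. If $P/K\cong P'/K'$ with $P,P'$ projective, then $K\oplus P'\cong K'\oplus P$.
* *Horseshoe* [We, 2.2.8]. Projective resolutions $P'_\bullet,P''_\bullet$ of the ends of a short exact sequence fit into a short exact sequence of resolutions with middle terms $P'_n\oplus P''_n$.
* *Five lemma.* If $(f_1,\dots,f_5)$ is a map of exact rows with $f_1$ onto, $f_5$ injective and $f_2,f_4$ bijective, then $f_3$ is bijective. The short five lemma is the case of short exact rows.

## 3. Two facts about tori

Let $T^n=(\mathbb R/2\pi\mathbb Z)^n$, with $T^0=\{*\}$.

**Lemma 1.** *Let $U$ be an open neighbourhood of a point $u$ in an $n$-manifold $X$. There are smooth maps $j:X\to T^n$ and $r:T^n\to U$ such that $r\circ j$ is the identity near $u$.*

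*Proof.* Shrink $U$ and identify $(U,u)$ with $(\mathbb R^n,0)$. Take a smooth function $\chi$ with compact support in $(-1,1)^n$ that equals $1$ near $0$. Put $r(\theta)=(\sin\theta_i)_i$. Put $j(x)=(\chi(x)\arcsin x_i)_i$ on the cube, and $j=0$ elsewhere. ∎

So every plot $p$ is locally of the form $f\circ j$, where $f=p\circ r$ is a smooth map on a torus. This gives:

**(T)** *A map is smooth if it carries smooth maps from tori to smooth maps. A smooth map is a subduction if all smooth maps from tori to its target lift smoothly.*

**Lemma 2.** *Given an open cover of $T^n$, there are finitely many smooth maps $\rho_k:T^n\to\mathbb R$ and $g_k:T^n\to T^n$, each $g_k$ with image in a single member of the cover, such that*
$$f=\sum_k\rho_k\cdot(f\circ g_k)$$
*for every map $f$ from $T^n$ to a vector space.*

*Proof.* By Lemma 1, each point has an open neighbourhood on which some smooth map $g=r\circ j$, with image in a member of the cover, is the identity. Choose finitely many of these neighbourhoods covering $T^n$, and a subordinate partition of unity $(\rho_k)$. ∎

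## 4. Diffeological vector spaces as modules

Let $M=\bigsqcup_{n\ge0}T^n$. Consider real matrices indexed by $M\times M$ with finitely many nonzero entries in each row. For every vector space $V$, they act on the space $V^M$ of all maps $M\to V$.

Let $a:M\to\mathbb R$ and $g:M\to M$ be smooth, with $a$ zero on all but finitely many tori. Let $[a,g]$ be the matrix with entry $a(x)$ at $(x,g(x))$ and zeros elsewhere. Then
$$[a,g]f=a\cdot(f\circ g),\qquad [a,g][b,h]=[a\cdot(b\circ g),\,h\circ g].$$
So these matrices and the identity span an algebra $\Lambda$. It contains the elements
$$e_n=[1_{T^n},\mathrm{id}],\qquad \varepsilon_x=[1_{T^0},\mathrm{const}_x]\quad(x\in M),$$
where $1_{T^n}$ is an indicator function. The $e_n$ are orthogonal idempotents, $\varepsilon_*=e_0$, $e_0\varepsilon_x=\varepsilon_x$, and
$$\varepsilon_x[a,g]=a(x)\,\varepsilon_{g(x)}.\tag{1}$$

For $V\in\mathbf{DVect}$, define the $\Lambda$-module
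$$\Gamma V=\bigoplus_{n\ge0}C^\infty(T^n,V)\subset V^M.$$
This is an additive functor of $V$. We identify $e_0\Gamma V$ with $V$, so that $\varepsilon_xf=f(x)$.

Call a $\Lambda$-module $N$ *concrete* if

* (i) $N=\sum_n e_nN$, and
* (ii) no nonzero element of $N$ is killed by all the $\varepsilon_x$.

**Proposition 3.**

**(A)** *$\Gamma$ is fully faithful.*

**(B)** *A morphism $\pi$ is a subduction if and only if $\Gamma\pi$ is onto. A complex is exact if and only if its image under $\Gamma$ is exact.*

**(C)** *A module is isomorphic to some $\Gamma V$ if and only if it is concrete.*

**(D)** *Concrete modules are closed under submodules, direct sums and extensions. Each is functorially a quotient of a concrete projective module.*

*Proof.* **(A)** A module map $\Phi:\Gamma V\to\Gamma W$ commutes with $e_0$, so it restricts to a linear map $\varphi:V\to W$. It commutes with every $\varepsilon_x$, so $\Phi f=\varphi\circ f$ for all $f$. By (T), $\varphi$ is smooth. Thus $\Phi=\Gamma\varphi$ for a unique morphism $\varphi$.

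**(B)** If $\Gamma\pi$ is onto, then $\pi$ is a subduction by (T). Conversely, let $\pi$ be a subduction and let $f$ be a smooth map from $T^n$ to its target. Then $f$ lifts smoothly on the members of an open cover. Apply Lemma 2 to this cover. Each $f\circ g_k$ has a smooth lift $h_k$ on all of $T^n$, and $\sum_k\rho_kh_k$ lifts $f$. The statement about complexes follows because $\Gamma(\ker d)=\ker(\Gamma d)$.

**(C)** Clearly $\Gamma V$ is concrete. Conversely, let $N$ be concrete and put $V=e_0N$. The map
$$N\to V^M,\qquad f\mapsto(x\mapsto\varepsilon_xf),$$
is $\Lambda$-linear by (1) and injective by (ii). Regard it as an inclusion. By (i), $N=\bigoplus_nN_n$, where $N_n=e_nN$ is a vector space of maps $T^n\to V$ and $N_0=V$. Since $N$ is a submodule,
$$a\cdot(f\circ g)\in N_m\quad\text{for } f\in N_n \text{ and smooth } a:T^m\to\mathbb R,\ g:T^m\to T^n.\tag{2}$$

Call a map $p$ from a manifold $X$ to $V$ *good* if $p\circ r\in N_n$ for all $n$ and all smooth $r:T^n\to X$. Good maps are closed under smooth precomposition. By (2), constants are good, $ap+q$ is good when $p,q$ are good and $a$ is smooth, and the good maps on $T^n$ are exactly the elements of $N_n$.

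Goodness is also local. Suppose $p$ is good on each member of an open cover of $X$, and let $r:T^n\to X$ be smooth. Lemma 2, applied to the preimage of this cover under $r$, gives
$$p\circ r=\sum_k\rho_k\cdot(p\circ r\circ g_k).$$
Each $r\circ g_k$ lands in a member of the cover, so each term lies in $N_n$. Hence $p\circ r\in N_n$.

The good maps on Euclidean open sets therefore make $V$ a diffeological vector space. By locality, its smooth maps $T^n\to V$ are exactly the good ones. So $\Gamma V=N$.

**(D)** Condition (i) says that each element is fixed by $e_0+\dots+e_k$ for large $k$. So (i) and (ii) pass to submodules and direct sums.

Suppose $N'\subset N$ and $N/N'$ are concrete. Then $\sum_ne_nN$ contains $N'$ and maps onto $N/N'$, so it equals $N$. An element killed by all $\varepsilon_x$ vanishes in $N/N'$, so it lies in $N'$ and is zero.

The module $\Lambda e_n$ is a direct summand of $\Lambda$, so it is projective. It satisfies (i) because it is spanned by matrices of the form $[a,g]$. It satisfies (ii) because row $x$ of a matrix $s$ is row $*$ of $\varepsilon_xs$. For concrete $N$, the map
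$$\bigoplus_{n\ge0}\ \bigoplus_{f\in e_nN}\Lambda e_n\longrightarrow N,$$
given by $s\mapsto sf$ on the summand indexed by $(n,f)$, is onto by (i) and natural in $N$. ∎

Compactness of the tori makes the sum in Lemma 2 finite, and this is what drives (C). With $\mathbb R^n$ in place of $T^n$, condition (2) would not imply locality. For example, the smooth maps into finite-dimensional subspaces of $\bigoplus_{\mathbb N}\mathbb R$ satisfy that version of (2) but fail the sheaf axiom.

## 5. Proof of the theorem

**Proof of (a).** By (A) and (B), $V$ is projective whenever $\Gamma V$ is a projective module. So Proposition 3 provides $P(V)\to V$, with $\Gamma P(V)$ projective. Iterating on kernels gives a projective resolution.

If $V$ is projective, then $P(V)\to V$ splits, so $\Gamma V$ is a projective module. Hence $\Gamma$ carries every projective resolution to a projective resolution of modules. The comparison theorem now supplies the chain maps and homotopies, and they are smooth by (A). ∎

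In particular, (A) gives a natural identification of vector spaces
$$\operatorname{Ext}^n(V,W)=\operatorname{Ext}^n_\Lambda(\Gamma V,\Gamma W).\tag{3}$$

For a torus $T$, write $W^T=C^\infty(T,W)$, and let $\mathrm{ev}_t:W^T\to W$ be evaluation at $t\in T$. The exponential law gives
$$C^\infty(T^m,W^T)=C^\infty(T^m\times T,W),\qquad C^\infty\big(T,L^\infty(V,W)\big)=L^\infty(V,W^T).\tag{4}$$
Since $T^m\times T$ is a torus, the first identity and (B) show that $W\mapsto W^T$ preserves short exact sequences.

**Proof of (b).** By (3), everything holds at the level of vector spaces. For smoothness, we claim:

> A map $c:T\to\operatorname{Ext}^n(V,W)$ is smooth if and only if $c(t)=(\mathrm{ev}_t)_*\xi$ for some $\xi\in\operatorname{Ext}^n(V,W^T)$.

Indeed, apply (B) to the quotient map from cocycles to cohomology. It shows that $c$ is smooth exactly when it lifts to a smooth family of cocycles $T\to L^\infty(P_n,W)$. By (4), such a family is the same as one cocycle in $L^\infty(P_n,W^T)$. This proves the claim.

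The claim does not mention the resolution, so by (T) the diffeology is independent of it. For $n=0$, the claim and (4) show that $\operatorname{Ext}^0\cong L^\infty$ is a diffeomorphism.

Now let $\theta$ be a map of Ext spaces induced by a morphism, or a connecting map in either long exact sequence. Applying $(-)^T$ to the spaces in the second variable gives a corresponding map $\theta^T$. By naturality,
$$\theta\big((\mathrm{ev}_t)_*\xi\big)=(\mathrm{ev}_t)_*(\theta^T\xi).$$
By the claim and (T), $\theta$ is smooth. ∎

**Proof of (c).** By (D), every module extension of $\Gamma V$ by $\Gamma W$ is concrete. By (A)–(C), it is equivalent to the image of an exact sequence $0\to W\to A\to V\to0$, and every such sequence gives a module extension. By (A), equivalences and splittings are the same on both sides. Now use (3) and the classification of module extensions. ∎

**Proof of (d).** If $V$ is projective, then $\operatorname{Ext}^1(V,-)=0$. By (c), this vanishing makes every linear subduction onto $V$ split. A splitting of $P(V)\to V$ in turn makes $V$ projective.

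If $V$ is projective, then $W\mapsto L^\infty(V,W^T)$ takes short exact sequences to short exact sequences of vector spaces. By (4) and (B), $L^\infty(V,-)$ therefore preserves short exact sequences in $\mathbf{DVect}$. The converse is immediate from the definition of projectivity. ∎

**Proof of (e).** Apply the Schanuel, horseshoe and short five lemmas to the images under $\Gamma$. Their conclusions involve only the given objects, finite direct sums of them, and maps between these. So they transfer back by (A) and (B).

Wu's five lemma (his 7.11) has weaker hypotheses on the rows. Let $f_i:V_i\to W_i$, for $1\le i\le5$, form a commutative diagram in $\mathbf{DVect}$ with row maps $d_i:V_i\to V_{i+1}$ and $\partial_i:W_i\to W_{i+1}$. Assume that:

* both rows are exact as sequences of vector spaces;
* $f_1$ is onto, $f_5$ is injective, and $f_2,f_4$ are isomorphisms in $\mathbf{DVect}$;
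* $V_3\to\operatorname{im}d_3$ and $W_2\to\operatorname{im}\partial_2$ are subductions.

The conclusion is that $f_3$ is an isomorphism in $\mathbf{DVect}$.

By the ordinary five lemma, $f_3$ is bijective. So $f_4$ maps $\operatorname{im}d_3$ diffeomorphically onto $\operatorname{im}\partial_3$. Given $w\in\Gamma W_3$, (B) provides $v\in\Gamma V_3$ with $f_4d_3v=\partial_3w$. By (B) again,
$$w-f_3v\in\Gamma(\ker\partial_3)=\partial_2\Gamma W_2=f_3d_2\Gamma V_2.$$
Thus $\Gamma f_3$ is bijective, and (A) finishes the proof. ∎

**Remark.** We have $\operatorname{Hom}_\Lambda(\Lambda e_n,\Gamma W)=C^\infty(T^n,W)$. So $\Lambda e_n$ corresponds to the free diffeological vector space on $T^n$, and every projective is a smooth direct summand of a coproduct of these. Since $T^n$ is a smooth retract of $(\mathbb R^2\setminus\{0\})^n$, this also recovers Wu's Corollary 6.13, which uses Euclidean open sets in place of tori.

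## 6. The Borel sequence

Wu's Example 4.3, adapted from [KM], shows that Ext¹ can be nonzero. The lifting argument below is Borel's classical one. The non-splitting argument replaces Wu's Claims 2 and 3.

**Proposition 4.** *Let $\phi(f)=(f^{(k)}(0))_{k\ge0}$ and $K=\ker\phi$. Then*
$$0\to K\to C^\infty(\mathbb R,\mathbb R)\xrightarrow{\ \phi\ }\prod_{k\ge0}\mathbb R\to0$$
*is exact in $\mathbf{DVect}$ and does not split smoothly.*

*Proof.* The map $\phi$ is smooth by the exponential law. By (T), for exactness it suffices to lift a sequence of smooth functions $F_k$ on a torus. Fix a compactly supported smooth $\chi$ on $\mathbb R$ that equals $1$ near $0$, and put
$$G_k(x,t)=F_k(x)\,\chi(\mu_kt)\,t^k/k!.$$
For fixed $k$, the derivatives of $G_k$ of order less than $k$ are uniformly $O(1/\mu_k)$ as $\mu_k\to\infty$. Choose $\mu_k\ge1$ so that they are bounded by $2^{-k}$. Then $G=\sum_kG_k$ converges uniformly with all its derivatives, and $\partial_t^kG(x,0)=F_k(x)$. This is the required lift.

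Suppose $q$ is a smooth linear section of $\phi$. Let $\delta_k$ be the $k$th unit vector, for $k\ge1$. The function $q(\delta_k)$ has $k$th derivative $1$ at $0$, so it is nonzero at some $t_k\in[0,1]$. Choose $\lambda_k$ with $q(\lambda_k\delta_k)(t_k)=k$.

Take bump functions $b_k$ with $b_k(1/k)=\lambda_k$ and $b_k(1/l)=0$ for all $l\ne k$, and let $b_0=0$. The curve $b=(b_k)_k$ is a plot of the product, and $b(1/k)=\lambda_k\delta_k$. So $(s,t)\mapsto q(b(s))(t)$ is smooth on $\mathbb R^2$. But it takes the value $k$ at $(1/k,t_k)$, so it is unbounded on $[0,1]^2$. This is a contradiction. ∎
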